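# Five-list-colouring with distant faces: constant distance and logarithmic edge-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Postle and Thomas extended Thomassen's 5-list-colouring theorem to arbitrarily many distant faces of a plane graph. Nevin extended this to surfaces, with distance and face-width both exponential in the genus $g$. We prove that an absolute constant distance and face-width $O(\log g)$ suffice. In fact edge-width $O(\log g)$ suffices if no special face comes close to itself non-contractibly, and this order is optimal. We deduce this from a locality theorem that is new even in the plane, and from a linear bound for critical graphs in which any number of faces carry 3-lists.

## 1. Introduction

Graphs are finite and, unless stated otherwise, simple. Genus means Euler genus, and logarithms have base 2. The *edge-width* of an embedded graph is the length of a shortest non-contractible cycle. Its *face-width* is the least number of times a non-contractible closed curve meets it. Both are infinite on the sphere, and the edge-width is at least the face-width.

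### Previous results

Call a face *restricted* if its vertices have lists of size at least 3, except for one properly precoloured vertex or edge. Suppose that all vertices outside the restricted faces have lists of size at least 5. A list colouring is known to exist in the following cases.

- The graph is plane and has one restricted face (Thomassen [9]).
- The graph is plane, and its restricted faces are pairwise at distance at least an absolute constant (Postle and Thomas [8]).
- The graph is embedded in a surface of genus $g$ with face-width $2^{\Omega(g)}$, and its restricted faces are pairwise at distance $2^{\Omega(g)}$ (Nevin [5, Part III, Theorem 1.4]). To my knowledge this is the best previous result.

The special case of distant precoloured vertices was settled in the plane by Dvořák, Lidický, Mohar and Postle [2]. Postle and Thomas [7, Theorem 1.5] proved it on surfaces, with constant distance and edge-width linear in $g$.

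### New results

**Theorem 1.** There is an absolute constant $D$ with the following property. Let $G$ be embedded in a surface of genus $g$ with edge-width at least $D\log(g+2)$. Let $X_1,\dots,X_m$ be vertex sets pairwise at distance at least $D$, where the vertices of $X_i$ are incident with a face $F_i$. Assume for each $i$ that

$(*)$ no path of length less than $D$ with distinct ends in $X_i$ can be closed to a non-contractible curve by an arc through $F_i$.

Let $L$ assign lists of size at least 5 outside $\bigcup X_i$. Suppose that the lists on each $X_i$ have size at least 3, except for either

- one vertex, or two adjacent vertices, that can be properly coloured from their lists, or
- at most two vertices with lists of size 2.

Then $G$ is $L$-colourable.

Face-width greater than $D\log(g+2)$ implies both topological hypotheses. Thus Nevin's distance bound drops from exponential to constant, and his width bound drops from exponential to logarithmic. For single precoloured vertices $(*)$ is vacuous, so the edge-width in [7, Theorem 1.5] drops from linear to logarithmic.

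Theorem 1 follows from a more general statement. For $X\subseteq V(G)$, let $G^X$ be $G$ together with a new vertex adjacent to all of $X$. If $G$ is embedded with genus $g$ and $X$ is covered by $m\ge1$ faces, then adding handles shows that $G^X$ has genus at most $g+2(m-1)$.

**Theorem 2 (locality).** There is an absolute constant $c$ such that the following holds for all integers $k\ge1$ and $d\ge c\log(k+2)$. Let $X_1,\dots,X_m\subseteq V(G)$ be pairwise at distance at least $2d+2$, and let $X=\bigcup X_i$. Let $G_i$ be the subgraph induced by the vertices within distance $d$ of $X_i$. Suppose that

1. $G-X$ embeds in a surface of some genus $g$ with edge-width at least $c\log(g+2)$;
2. each $G_i^{X_i}$ has genus at most $k$;
3. lists have size at least 5 outside $X$, and size at least 3 at all but at most $k$ vertices of each $X_i$.

Then $G$ is $L$-colourable if and only if every $G_i$ is.

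In the plane, each $X_i$ may therefore be a cluster of up to $k/2+1$ faces, arbitrarily close to one another, carrying $k$ precoloured vertices.

The main work is a bound that needs no distance or width hypothesis. A *precolouring* of a vertex set $W$ is any assignment of colours to $W$; it need not be proper or respect the lists. It *extends to* a set $B$ disjoint from $W$ if $G[B]$ has an $L$-colouring in which no vertex has the colour of a neighbour in $W$. A set $A$ is *critical* in $G$ if, for every $v\in A$, some precolouring of $V(G)\setminus A$ extends to $A-v$ but not to $A$.

**Theorem 3 (linear bound).** There are absolute integer constants $R$ and $C$ with the following property. Let $X,S\subseteq V(G)$, and let $G^X$ have genus at most $g$. Suppose that lists have size at least 3 on $X\setminus S$ and at least 5 outside $X\cup S$. If $V(G)\setminus S$ is critical, then at most $C(|S|+g)$ vertices are at distance more than $R$ from $X$.

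The bound does not depend on $|X|$. The case $X=\emptyset$ is the linear bound of [7], which we use as an input.

### Sharpness

- *The order $\log g$ is necessary.* Erdős's random construction [4] gives $n$-vertex graphs of girth $\Omega(\log n)$ that are not 5-colourable. Their genus is at most $n^2$.
- *Condition $(*)$ cannot be dropped.* For large $n$ coprime to 6, the square of the $n$-cycle is not 3-colourable. It triangulates a Möbius band, so it embeds in the projective plane with all vertices on one face and edge-width at least $n/2$.
- *The order $\log k$ is necessary.* Join the roots of two complete 4-ary trees of height $d+1$, and let $X_1,X_2$ be their leaf sets. Give the inner vertices the list $\{1,\dots,5\}$, and precolour the leaves so as to force colour 1 at both roots. Here $k=4^{d+1}$.
- *Theorem 3 cannot count all vertices.* Take an odd wheel with its hub in $S$ and equal 3-lists on its rim $X$.

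## 2. Tools

We use the following published colouring results, and no others.

**Theorem A** (Thomassen [9]; Postle and Thomas [6]). Let $G$ be a plane graph with lists of size at least 3 on one face and at least 5 elsewhere. Then $G$ is $L$-colourable. This remains true if one vertex or two adjacent vertices of that face are properly precoloured [9]. It also remains true if, instead, at most two vertices of that face have lists of size 2 [6].

These results are usually stated for a face bounded by a cycle. The form above follows by adding edges, and by splitting along the precoloured edge if it is a chord.

**Theorem B** (Postle and Thomas [7, Theorem 1.4 and Section 3]). There is an absolute constant $\gamma\ge1$ with the following property. Let $G$ be embedded in a surface of genus $g$, let all lists have size at least 5, and let $H$ be a subgraph of $G$. Then $G$ has a subgraph $G'\supseteq H$ with at most $\gamma(|V(H)|+g)$ vertices such that every $L$-colouring of $H$ that extends to $G'$ also extends to $G$.

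Whether $A$ is critical depends only on the lists on $A$ and the edges meeting $A$. We constantly use the fact that **every subset of a critical set is critical**. To see this, let $v\in B\subseteq A$. Take a precolouring that extends to $A-v$ but not to $A$, and add to it the colours that this extension gives to $A\setminus B$. The result extends to $B-v$ but not to $B$.

In particular, a vertex $v$ of a critical set has at least $|L(v)|$ neighbours. Also, in a vertex-minimal non-$L$-colourable graph, every vertex set is critical.

Write $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$.

**Lemma 4.** Let $A$ be a critical set whose lists have size at least 5. If the graph formed by the edges meeting $A$ has genus at most $g$, then $|A|\le\gamma(|N(A)|+g)$.

*Proof.* Apply Theorem B to that graph, with $H$ the edgeless graph on $N(A)$. Give each vertex of $H$ the list consisting of all colours in the lists of $A$ and five further colours. If $G'$ missed a vertex $v\in A$, then every precolouring extending to $A-v$ would extend to $A$. So $A\subseteq V(G')$. ∎

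The next lemma uses the ball-growing technique of Awerbuch [1]. We also use the fact that a connected embedded graph is planar if all fundamental cycles of some spanning tree are contractible, since it then lifts to the universal cover.

**Lemma 5.** Put $\gamma_1=2(\gamma+1)$. There is an absolute constant $c_1$ with the following property. If $G$ is embedded with genus $g$ and edge-width at least $c_1\log(g+2)$, then every critical set $A$ with lists of size at least 5 satisfies $|A|\le\gamma_1|N(A)|$.

*Proof.* Let $H=G[A\cup N(A)]$ have $n$ vertices, and suppose that $n>\gamma_1|N(A)|$. Lemma 4 gives $n<n/2+\gamma g$, so $n<2\gamma g$.

Put $\varepsilon=1/(6\gamma_1)$ and partition $V(H)$ into clusters as follows. In the graph induced by the unassigned vertices, choose a vertex, and let $e_j$ be the number of edges inside the ball of radius $j$ around it. Take the least $j\ge0$ with $e_{j+1}\le(1+\varepsilon)e_j$. Make the ball of radius $j$ a cluster, and repeat.

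Each cluster has radius at most $1+2\log n/\log(1+\varepsilon)$. For large $c_1$, the fundamental cycles of its breadth-first tree are therefore contractible, so it is planar. Hence at most $3n$ edges lie inside clusters, and at most $3\varepsilon n$ join different clusters.

Let $Y$ consist of $N(A)$ and the ends of the edges joining different clusters. For a cluster $Q$, Lemma 4 applied to $Q\setminus Y$ with genus 0 gives $|Q|\le(\gamma+1)|Q\cap Y|$. Summing over the clusters,
$$n\le(\gamma+1)(|N(A)|+6\varepsilon n)=(\gamma+1)|N(A)|+n/2,$$
a contradiction. ∎

## 3. A polynomial bound for a connected precoloured set

In this section $\Gamma$ is a plane graph with a distinguished vertex $a$, which is never coloured. A vertex is *deep* if its distance from $a$ is at least 3. Let $\mu(B)$ be the number of deep vertices in $B$.

A pair $(W,A)$ of disjoint nonempty subsets of $V(\Gamma)-a$ is *admissible* if

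- $\Gamma[W]$ is connected and contains a neighbour of $a$;
- $A$ is critical in $\Gamma[W\cup A]$;
- the lists on $A$ have size at least 3 at neighbours of $a$, and at least 5 elsewhere.

For such a pair, $\Gamma[W\cup A]$ is connected. Indeed, a component of $\Gamma[A]$ with no neighbour in $W$ would be critical, yet colourable by Theorem A.

**Proposition 6.** If $(W,A)$ is admissible, then $\mu(A)\le2592\,|W|^3$.

The proof adapts the absorption argument of [2, Section 2], including its use of two colourings that differ at one vertex. The size bound for 3-lists in [2] assumes that no two vertices with 3-lists are adjacent. Counting only deep vertices lets us remove that assumption.

An admissible pair is a *pocket* if $A$ lies in a single face $f$ of $\Gamma[W+a]$. Write $|f|$ for the length of the boundary walk of $f$. For $Z\subseteq A$, put
$$\rho(W,Z)=\#\{\text{edges of }\Gamma[(W\cup Z)+a]\text{ meeting }Z\}-3|Z|.$$
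The parameters of the pocket are $\rho=\rho(W,A)$ and $\sigma=|f|-4$.

Suppose that $\emptyset\ne Z\subseteq A$ and $\Gamma[W\cup Z]$ is connected. Adding $Z$ divides $f$ into faces $f_i$, each of length at least 3. Let $A_i$ be the set of vertices of $A\setminus Z$ in $f_i$. The nonempty sets $A_i$ give pockets $(W\cup Z,A_i)$, which we call the *pieces* of $Z$. Denote their parameters by $\rho_i,\sigma_i$. Euler's formula and edge counting give
$$\sum_{\text{faces}}(|f_i|-3)=\sigma+1-\rho(W,Z),\qquad \sum_{\text{pieces}}\rho_i=\rho-\rho(W,Z).\tag{1}$$

**Lemma 7.** Every pocket has a vertex $v\in A$, called a *pivot*, such that either

(i) $v$ has at least three neighbours in $W+a$; or

(ii) $v$ is adjacent to $a$ and to exactly one vertex of $W$, and both faces into which these two edges divide $f$ contain vertices of $A$.

*Proof.* Suppose that no vertex satisfies (i). Take a precolouring of $W$ that does not extend to $A$. From the list of each vertex of $A$, remove the colours of its neighbours in $W$.

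All resulting lists have size at least 2. The vertices whose lists have size less than 5 are incident with the face of $\Gamma[A]$ containing the connected graph $\Gamma[W+a]$. By Theorem A, there are three vertices $q_1,q_2,q_3$ with lists of size 2. Each is adjacent to $a$ and to exactly one vertex of $W$.

Contract $W$ to a vertex $w$. The edge $aw$ and the paths $aq_1w$, $aq_2w$, $aq_3w$ are internally disjoint, and we may assume that they occur in this cyclic order. The triangle $aq_2w$ then separates $q_1$ from $q_3$. So $q_2$ satisfies (ii). ∎

**Lemma 8.** Every pocket has the following properties.

(a) $1\le\rho\le\sigma+1$. In particular, $\sigma\ge0$.

(b) The pieces of a pivot satisfy $\rho_i\le\rho$ and $\sum\sigma_i\le\sigma$.

(c) If $\sigma=0$, then $a$ is on the boundary of $f$ and $\mu(A)=0$.

*Proof.* Let $v$ be a pivot. By (1), in case (i) its pieces satisfy
$$\sum\rho_i\le\rho,\qquad\sum(\sigma_i+1)\le\sigma+1.$$
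In case (ii) there are two pieces, and
$$\rho_1+\rho_2=\rho+1,\qquad\sigma_1+\sigma_2=\sigma.$$

If $A=\{v\}$, then $v$ has at least $|L(v)|$ neighbours in $W$, which gives $\rho\ge1$. Otherwise $\rho\ge1$ follows from these relations by induction on $|A|$. Taking $Z=A$ in (1) gives $\rho\le\sigma+1$. This proves (a), and (b) follows.

For (c), again use induction on $|A|$. If $A=\{v\}$, then $v$ has at most four neighbours in $W$. So $|L(v)|\le4$, and $v$ is adjacent to $a$. Otherwise there is at least one piece, and all pieces have $\sigma_i=0$. By induction they contain no deep vertex, and the face of each is bounded by a closed walk of length four through $a$. This walk also passes through $v$, so $v$ is not deep. ∎

**Lemma 9.** Every pocket satisfies $\mu(A)\le6(2\rho-1)\sigma^2$.

*Proof.* We use induction on $|A|+\rho$, over all plane graphs $\Gamma$. By Lemma 8(c), we may assume that $\sigma\ge1$. Fix a precolouring $\varphi$ of $W$ that does not extend to $A$.

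Starting with $(W_0,A_0)=(W,A)$, we construct pockets $(W_t,A_t)$ by moving vertices from $A_t$ to $W_t$. Each will have the same parameter $\sigma$ and satisfy $\rho(W_t,A_t)\le\rho$. A *$t$-colouring* is $\varphi$ together with an extension to $W_t\setminus W$. No $t$-colouring extends to $A_t$.

At stage $t$, choose a pivot $v$ of $(W_t,A_t)$. Test the following conditions in order, and stop if one holds.

- **(S1)** Some $t$-colouring fails to extend to a proper subset of $A_t$.
- **(S2)** For some edge $e$ between $W_t$ and $A_t$, some $t$-colouring fails to extend to $A_t$ in $\Gamma-e$.
- **(S3)** Every piece of $v$ has $\sigma_i<\sigma$. This includes the case of no pieces.

If none holds, let $A_{t+1}$ be the piece with $\sigma_i=\sigma$, and move the rest of $A_t$ into $W_{t+1}$. Then $(W_{t+1},A_{t+1})$ is a pocket with the same parameters as that piece. Since (S1) fails, every $t$-colouring extends to a $(t+1)$-colouring. The process terminates because $A_t$ shrinks.

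*The shape of a step.* Call the boundary walk of the face containing $A_t$ the *front*. It has $\sigma+4$ cyclically ordered positions. By (1), a step has one of two forms.

- In case (i), $v$ has exactly three neighbours in $W_t+a$, and the two other new faces are triangles. So these neighbours are consecutive on the front. Only $v$ is moved.
- In case (ii), the other new face has length four. It is bounded by $v$ and three consecutive entries $a,p,w$ of the front. The vertices moved are $v$ and the piece in that face. None of them is deep, by Lemma 8(c).

In both cases the new front arises by replacing the entry at one position $j$ by $v$; we say that $v$ is *placed* at $j$. The vertices moved have no neighbours in $W_t$ other than the entries at positions $j-1,j,j+1$. A placed vertex occupies only one position.

*Claim: a deep vertex, once placed, is never replaced.*

Suppose that a deep vertex $q$ is placed at $j$ and is replaced by $u$ at a later stage $t$. While $q$ is on the front, the entries at $j\pm1$ are adjacent to $q$. They are therefore neither $a$ nor neighbours of $a$. Hence the steps placing $q$ and $u$, and all steps at $j\pm1$ in between, are of type (i). Moreover, $q$ and the vertices placed at $j\pm1$ in between have lists of size at least 5.

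When $q$ is placed, at least two colours are available for it. This gives two colourings that differ only at $q$. We extend them to stage $t$ so that they still differ only at $q$. A vertex placed at $j\pm1$ sees at most four colours in the two colourings together, so it can receive the same colour in both. The other steps move no neighbour of $q$, so the same extension serves for both.

Let $\psi_1,\psi_2$ be the resulting $t$-colourings. Since $q$ leaves the front when $u$ is placed, $u$ is its only neighbour in $A_t$. An extension of $\psi_1$ to $A_t$ in $\Gamma-qu$ would thus be an extension of $\psi_1$ or of $\psi_2$ in $\Gamma$, which is impossible. So (S2) holds at stage $t$, a contradiction. This proves the claim.

Now let $t$ be the stopping stage. All deep vertices of $A\setminus A_t$ are on the final front, so
$$\mu(A\setminus A_t)\le\sigma+4\le5\sigma.$$
It remains to show that $\mu(A_t)\le6(2\rho-1)\sigma^2-5\sigma$.

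In case (S1), let $B\subsetneq A_t$ be a minimal set to which the given $t$-colouring does not extend. Then $(W_t,B)$ is a pocket. Together with the pieces of $B$, it partitions $A_t$ into at least two pockets. By (1), their parameters $\rho_i$ sum to at most $\rho$, and each has $\sigma_i\le\sigma$. Induction gives $\mu(A_t)\le6(2\rho-2)\sigma^2$.

In case (S2), the given $t$-colouring extends to every proper subset of $A_t$, because (S1) fails. So $(W_t,A_t)$ is a pocket in $\Gamma-e$, with first parameter at most $\rho-1$. Deep vertices remain deep in $\Gamma-e$. Induction gives $\mu(A_t)\le6(2\rho-3)\sigma^2$.

In case (S3), Lemma 8(b) gives $\sum\sigma_i^2\le\sigma(\sigma-1)$. Induction gives $\mu(A_t)\le1+6(2\rho-1)(\sigma^2-\sigma)$.

Each of these bounds suffices. ∎

*Proof of Proposition 6.* Split $A$ into pockets according to the faces of $\Gamma[W+a]$. By Lemmas 8(a) and 9, a face $f$ contains at most $12|f|^3$ deep vertices of $A$. The face lengths sum to at most $6|W|$, and $12\cdot6^3=2592$. ∎

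## 4. Proof of Theorem 3

We cut the graph into parts along short paths to $X$. Within a part, Lemma 4 shows that few deep vertices lie at distance $r$ or more from the added vertex: their proportion is exponentially small in $r$, up to an error term. Proposition 6 shows that they nevertheless control the total, up to a factor polynomial in $r$.

The components of $G$ that miss $X$ have at most $|S|+\gamma(|S|+g)$ vertices in total, by Lemma 4. Discard them, and assume that some vertex remains. Then $\Gamma=G^X$ is connected; call its added vertex $a$. Decreasing $g$ if necessary, embed $\Gamma$ in a surface of genus $g$ with all faces discs. We have $|S|+g\ge1$, since otherwise Theorem A contradicts criticality.

### Step 1: a decomposition

We use a tree–cotree decomposition (see [3]). Let $h(v)$ be the distance from $a$ to $v$ in $\Gamma$. In each face $f$, insert a vertex $z_f$ and join it to every corner of $f$. Parallel edges may arise. Every face is now a triangle $z_fxy$ with $xy\in E(\Gamma)$.

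Take a breadth-first spanning tree of $\Gamma$ rooted at $a$. Extend it to a spanning tree $T$ by attaching each $z_f$ as a leaf to a vertex of $f$ with least $h$. Let $P(x)$ be the vertex set of the path in $T$ from $x$ to $a$, with $a$ omitted. Thus $|P(v)|=h(v)$ for $v\in V(G)$.

For an edge $e=xy$ not in $T$, put $W_e=P(x)\cup P(y)$. In $T+e$, this set induces a connected subgraph and contains a neighbour of $a$.

Let $J$ be the multigraph whose nodes are the triangles, and in which each edge not in $T$ joins the two triangles containing it. Then $J$ is connected and has maximum degree at most 3. By Euler's formula, its cycle rank $|E(J)|-|V(J)|+1$ equals $g$.

For a connected subgraph $\Pi$ of $J$, we use the following notation.

- $\beta(\Pi)$ is its cycle rank.
- $\partial\Pi$ is the set of edges of $J$ that are not in $\Pi$ but have an end in $\Pi$.
- $V_\Pi$ is the set of vertices of $G$ lying in $P(x)$ for some corner $x$ of a triangle of $\Pi$.
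- $W_\Pi=\bigcup_{e\in\partial\Pi}W_e$.
- $\Gamma_\Pi$ is the union of $T$ and the sides of the triangles of $\Pi$.

**(F1)** *If $v\in V_\Pi\setminus W_\Pi$, then every triangle incident with $v$ belongs to $\Pi$.* In particular, all edges at $v$ lie in $\Gamma_\Pi$, and all neighbours of $v$ in $G$ lie in $V_\Pi$.

To see this, walk around the subtree of $T$ rooted at $v$, from one side of the edge joining $v$ to its parent to the other side. The walk visits exactly the triangles with a corner in this subtree. It crosses only non-tree edges $e$ with $v\in W_e$, and none of these is in $\partial\Pi$. One of the visited triangles belongs to $\Pi$, so all of them do.

**(F2)** *The graph $\Gamma_\Pi$ has genus at most $\beta(\Pi)+|\partial\Pi|$. It is planar if $\Pi$ is a tree and $\partial\Pi$ is a single edge with only one end in $\Pi$.*

Indeed, cap the boundary components of a regular neighbourhood of $\Gamma_\Pi$ with discs. If $\Pi$ has $t$ nodes, this embedding has $t-1+\beta(\Pi)+|\partial\Pi|$ edges outside $T$ and at least $t$ faces. In the special case it has at least $t+1$ faces. Euler's formula gives both assertions.

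For each $v\in S$, mark one triangle incident with $v$. Obtain $M$ from $J$ by repeatedly deleting unmarked nodes of degree one. Since $|S|+g\ge1$, every unmarked node of $M$ has degree at least 2 in $M$. The graph $J$ consists of $M$ and pendant trees without marks.

Let $r\ge3$ be an absolute integer constant, to be chosen below. An edge $xy$ not in $T$ is *low* if $|P(x)|,|P(y)|\le r$, and *high* otherwise. Delete from $J$ the low edges of $M$, and call the resulting components *parts*.

For a part $\Pi$, let $s$ be the number of vertices of $S$ whose marked triangle is in $\Pi$. Let $\delta$ be the number of ends of deleted edges in $\Pi$. Put $\beta=\beta(\Pi)$ and $\kappa=s+\beta+\delta$. If $s=\beta=0$, then $M\cap\Pi$ is a tree of unmarked nodes, so $\delta\ge2$. Thus $\kappa\ge1$ for every part.

### Step 2: bounding one part

Fix a part $\Pi$, and let $n_j$ be the number of vertices $v\in V_\Pi$ with $h(v)\ge j$. We prove that
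$$n_3\le K\kappa\tag{2}$$
for an absolute integer constant $K$.

Let $Y$ consist of $W_\Pi$ and the $s$ vertices of $S$ marked in $\Pi$. Then $|Y|\le2r\kappa$. For $j\ge3$, consider the set of vertices of $V_\Pi\setminus Y$ with $h\ge j+1$. It misses $X$, and it misses $S$ by (F1). So it is critical and has lists of size at least 5. Each of its outside neighbours lies in $Y$ or is a vertex of $V_\Pi$ with $h=j$. By (F1), (F2) and Lemma 4,
$$n_{j+1}-|Y|\le\gamma\,(|Y|+n_j-n_{j+1}+\kappa).$$
With $\theta=\gamma/(\gamma+1)$, this gives $n_{j+1}\le\theta n_j+3r\kappa$. Hence
$$n_r\le\theta^{\,r-3}n_3+3(\gamma+1)r\kappa.\tag{3}$$

Next, let $\Pi_0$ be the subgraph of $\Pi$ reachable from $M\cap\Pi$ along high edges. It contains $M\cap\Pi$, is connected, and has only high edges.

If a triangle $z_fxy$ has a high side, then $h(x),h(y)\ge r$. This holds because $|h(x)-h(y)|\le1$ and $|P(z_f)|\le1+\min(h(x),h(y))$. The edges $xy$ arising in this way from $\Pi$ form a simple graph with at most $n_r$ vertices and genus at most $\kappa$. There are at most $3(n_r+\kappa)$ such edges, and each is in two triangles. Therefore
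$$|V(\Pi_0)|\le6(n_r+\kappa).$$
This also holds if $\Pi_0$ is a single node. Each triangle contributes at most $3r$ vertices with $h<r$ to $V_{\Pi_0}$, so
$$|V_{\Pi_0}|\le n_r+3r|V(\Pi_0)|.$$

The rest of $\Pi$ consists of at most $3|V(\Pi_0)|$ pendant trees of $J$, without marks. Let $\Theta$ be one of them. It is attached to $\Pi_0$ by a low edge $e$, and $\partial\Theta=\{e\}$. Put $B=V_\Theta\setminus W_e$. By (F1), $B$ misses $S$, and all its outside neighbours in $G$ lie in $W_e$.

Form a simple graph $\Gamma'$ from $T+e$ and the edges of $\Gamma$ meeting $B$, omitting every $z_f$ that is not an end of $e$. By (F1) and (F2), $\Gamma'$ is planar. If $B\ne\emptyset$, then $(W_e,B)$ is admissible in $\Gamma'$. No vertex of $B$ is adjacent in $\Gamma'$ to a vertex $z_f$, so every vertex of $B$ with $h\ge3$ is deep in $\Gamma'$. By Proposition 6, there are at most $2592(2r)^3$ such vertices.

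Since $V_\Theta\setminus B\subseteq V_{\Pi_0}$, these estimates give
$$n_3\le K_0r^3(n_r+\kappa),\tag{4}$$
where $K_0$ is an absolute constant independent of $r$. Choose $r$ so that $K_0r^3\theta^{\,r-3}\le1/2$. Then (3) and (4) imply (2).

### Step 3: summing over the parts

Put $R=2K+1$. Call a part *thin* if $s=\beta=0$ and $\delta=2$. If $\Pi$ is thin and $v\in V_\Pi$, then $P(v)\subseteq V_\Pi$, so $h(v)-2\le n_3\le2K$. Thus $v$ is within distance $R$ of $X$.

Every vertex of $G$ lies in some $V_\Pi$. By (2), the number of vertices at distance more than $R$ from $X$ is therefore at most $K\sum\kappa$, where the sum is over the parts that are not thin.

Give each part the weight $\omega=\delta+3\beta+3s-2$. Thin parts have weight 0. Every other part has $s+\beta\ge1$ or $\delta\ge3$, and so satisfies $\kappa\le3\omega$. Counting the edges of $J$ gives $\sum(\delta+2\beta-2)=2g-2$ over all parts. Also $\sum\beta\le g$ and $\sum s=|S|$. Hence $\sum\omega\le3(g+|S|)$.

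The required number of vertices is thus at most $9K(g+|S|)$. Adding back the discarded components proves Theorem 3. ∎

## 5. Proofs of Theorems 2 and 1

*Proof of Theorem 2.* Choose $c\ge c_1$ so large that, for every $k\ge1$ and $d\ge c\log(k+2)$,
$$\lfloor d/4\rfloor>R,\qquad d-R\ge2(\gamma_1+1)C,\qquad(1+1/\gamma_1)^{\lfloor d/4\rfloor}>4(\gamma_1+1)Ck.\tag{5}$$

Suppose that every $G_i$ is $L$-colourable but $G$ is not. Let $H$ be a minimal non-$L$-colourable induced subgraph. It is connected, it is contained in no $G_i$, and all its vertex sets are critical in $H$. Let $t$ be the number of sets $X_i$ that meet $H$. By Lemma 5, $t\ge1$.

Let $N_j$ be the set of vertices at distance exactly $j$ from $X\cap V(H)$ in $H$, and put $U=\bigcup_{j>R}N_j$. We bound $|U|$ from both sides.

*Upper bound.* Choose $j$ with $R<j\le d$ and $|N_j|\le|U|/(d-R)$. Let $H'=H[N_0\cup\dots\cup N_j]$. The graphs $G_i$ are disjoint and have no edges between them. Hence $(H')^{N_0}$ is a subgraph of $t$ of the graphs $G_i^{X_i}$ glued at their added vertices, and so has genus at most $kt$.

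Apply Theorem 3 to $H'$ and $N_0$, with $S$ consisting of $N_j$ and the vertices whose lists have size less than 3. This gives
$$|N_{R+1}|\le C(2kt+|N_j|).$$
The set $U\setminus N_{R+1}$ has all its outside neighbours in $N_{R+1}$. Lemma 5, applied in $H-X$, gives
$$|U|\le(\gamma_1+1)|N_{R+1}|\le(\gamma_1+1)C\left(2kt+\frac{|U|}{d-R}\right).$$
By (5), it follows that $|U|\le4(\gamma_1+1)Ckt$.

*Lower bound.* Suppose that $X_i$ meets $H$. Since $H$ is connected and not contained in $G_i$, some vertex $v_i$ is at distance exactly $\lfloor d/2\rfloor$ from $X_i\cap V(H)$ in $H$. Let $B_\ell$ be the ball of radius $\ell$ around $v_i$ in $H$.

For $\ell\le\lfloor d/4\rfloor$ we have $B_\ell\subseteq U\cap V(G_i)$. For $\ell<\lfloor d/4\rfloor$, Lemma 5 gives $|B_{\ell+1}|\ge(1+1/\gamma_1)|B_\ell|$. The balls for different $i$ are disjoint, so
$$|U|\ge t\,(1+1/\gamma_1)^{\lfloor d/4\rfloor}.$$

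The two bounds contradict (5), so $G$ is $L$-colourable. The converse implication is trivial. ∎

*Proof of Theorem 1.* Apply Theorem 2 with $k=2$ and $d=\lceil2c\rceil$, and put $D=2d+2$. Hypotheses 1 and 3 are immediate.

Embed $G_i^{X_i}$ by placing its added vertex $a$ in $F_i$. A breadth-first tree rooted at $a$ has depth at most $d+1$. A fundamental cycle that avoids $a$ has length at most $2d+1$, so it is contractible by the edge-width hypothesis. A fundamental cycle through $a$ consists of an arc through $F_i$ and a path of length at most $2d+1$ with distinct ends in $X_i$. It is contractible by $(*)$.

Hence $G_i^{X_i}$ is planar, which verifies hypothesis 2. It also shows that $G_i$ has a plane drawing with $X_i$ on one face, so $G_i$ is $L$-colourable by Theorem A. By Theorem 2, $G$ is $L$-colourable. ∎
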